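\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Average character degree and the solvable radical]
{The average character degree and\\ the index of the solvable radical}
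\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\acd(G)$ be the average degree of the complex irreducible characters of a finite group $G$. Moret\'o proved that this invariant bounds $|G|$ when the solvable radical $\Sol(G)$ is trivial. We show that $|G:\Sol(G)|\le\acd(G)^4$ for every finite group $G$, which settles a problem left open in his work. No smaller integer exponent is possible. We also obtain a version for the characters lying over a given character of a normal subgroup, and an averaged form of a theorem of Cossey, Halasi, Mar\'oti and Nguyen on the index of the Fitting subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Gluck \cite{Glu} bounds the index of the Fitting subgroup $\bF(G)$ of a finite group $G$ by a power of its largest irreducible character degree $b(G)$. Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN} showed that $|G:\bF(G)|\le b(G)^4$. For solvable groups, Zhang \cite{Zha} has recently obtained the exponent $2$ conjectured by Gluck.

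It is harder to draw such conclusions from the \emph{average character degree}
\[
\acd(G):=\frac{1}{|\Irr(G)|}\sum_{\chi\in\Irr(G)}\chi(1).
\]
One character suffices to show that $b(G)$ is large, whereas a lower bound for $\acd(G)$ requires control of the number of characters of small degree. Isaacs, Loukaki and Moret\'o \cite{ILM} proved that $G$ is solvable if $\acd(G)\le3$, and Moret\'o and Nguyen \cite{MN} extended this to the optimal range $\acd(G)<16/5$.

Moret\'o \cite{Mor} then showed that $\acd(G)$ bounds $|G|$ when the solvable radical $\Sol(G)$ is trivial, although it does not bound $|G:\bF(G)|$ in general. His work left open the problem of bounding $|G:\Sol(G)|$ for an arbitrary group, the expected bound being $\acd(G)^4$. Our main result establishes this bound.

\begin{theorem}\label{main}
Let $G$ be a finite group. Then $|G:\Sol(G)|\le\acd(G)^4$.
\end{theorem}

\noindent Since $\acd(\Sy_5)=26/7$, the direct powers of $\Sy_5$ show that the exponent cannot be lowered to $3.64$, even at the cost of a constant factor.

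The induction requires a more general statement. For $N\unlhd G$ and $\theta\in\Irr(N)$, let $\acd(G|\theta)$ be the average degree of the set $\Irr(G|\theta)$ of irreducible characters of $G$ lying over $\theta$. Write $\psi(G):=|G:\Sol(G)|$.

\begin{theorem}\label{relative}
Let $N$ be a normal subgroup of a finite group $G$ and let $\theta\in\Irr(N)$. Then $\acd(G|\theta)\ge\theta(1)\,\psi(G/N)^{1/4}$.
\end{theorem}

As a consequence, the maximum in the theorem of \cite{CHMN} can be replaced by an average. Bounds of this form were introduced in \cite{Mor}.

\begin{corollary}\label{fitting}
For every finite group $G$ there is a linear character $\lambda$ of $\bF(G)$ such that $|G:\bF(G)|\le\acd(G|\lambda)^4$.
\end{corollary}

To pass to inertia subgroups we need the following fact about permutation groups.

\begin{theorem}\label{primitive}
In a primitive permutation group of degree $m$, the solvable radical of a point stabilizer has order at most $m^3$.
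\end{theorem}

The main difficulty in Theorem~\ref{relative} is that characters of the socle with large inertia groups may have small degree and still lie under many characters of $G$. We bound the class number of a permutation group by the average, over its elements, of a function of the cycle type (Lemma~\ref{weights}). Together with the Cauchy--Schwarz inequality, this reduces the problem to an inequality for the characters fixed by a single element (Proposition~\ref{fixed}), which can be proved one cycle at a time. In that proof we use extendible characters of simple groups and Gallagher's theorem to compare characters of different degrees, as in \cite{MN,HT}. The results depend on the classification of finite simple groups and, for small groups, on their character tables.

We expect that $\Sy_5$ is in fact the extremal example.

\begin{conjecture}
Theorem~\ref{main} holds with the exponent $\log120/\log(26/7)=3.648\ldots$ in place of $4$.
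\end{conjecture}

Sections~\ref{s-prelim}--\ref{s-fixed} contain the character estimates. Theorem~\ref{primitive} is proved in Section~\ref{s-primitive}, and the other results in Section~\ref{s-main}.

\section{Degree sums and class numbers}\label{s-prelim}

Our notation follows \cite{Isa}, and $G_\theta$ denotes the stabilizer of $\theta$ in $G$. We write $k(G)$ for the number of conjugacy classes of $G$ and put $k^*(G):=\max_{H\le G}k(H)$. We use freely the inequalities $k(G)\le k(N)k(G/N)$ and $k(G)\le|G:H|k(H)$ of \cite{Gal}. If $N\unlhd G$ and $\theta\in\Irr(N)$ is $G$-invariant, set
\[
k(G|\theta):=|\Irr(G|\theta)|,\qquad T(G|\theta):=\sum_{\chi\in\Irr(G|\theta)}\chi(1)/\theta(1).
\]

\begin{lemma}\label{basic}
In this situation, the following hold.
\begin{enumerate}
\item[(i)] If $N\le H\le G$, then $T(H|\theta)\le T(G|\theta)\le|G:H|\,T(H|\theta)$.
\item[(ii)] $T(G|\theta)\ge|G:N|^{1/2}$ and $k(G|\theta)\le k(G/N)$.
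\item[(iii)] If $N\le M\unlhd G$, then $\theta(1)T(G|\theta)=\sum_{\varphi\in\Irr(M|\theta)}\varphi(1)\,T(G_\varphi|\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by restricting and inducing, and (iii) from the Clifford correspondence. For (ii), the squares of the numbers $\chi(1)/\theta(1)$ add up to $|G:N|$, and $k(G|\theta)$ is the number of $\theta$-good classes of $G/N$ by \cite{Gal}.
\end{proof}

We use three types of weights $(g_\ell)_{\ell\ge1}$. In each of them $g_\ell=u^\ell$ for $\ell\ge3$.
\[
\begin{array}{c|ccc}
\text{type}&g_1&g_2&u\\ \hline
\mathrm{I}&1&3&\sqrt3\\
\mathrm{II}&\sqrt{1.18}&2.82&1.75\\
\mathrm{III}&1.2&2.6&1.75
\end{array}
\]
Types II and III are needed only for $\Al_5$.

\begin{lemma}\label{weights}
Let $D$ be a finite permutation group, and assign a type to each of its orbits. For $x\in D$, let $g(x)$ be the product of the weights of the cycles of $x$, where a cycle of length $\ell$ has the weight $g_\ell$ belonging to its orbit. Then
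\[
k^*(D)\le\frac1{|D|}\sum_{x\in D}g(x).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1 and Lemma~5.1]{GM}, a permutation group of degree $m$ has at most $5^{(m-1)/3}$ classes if $m\ge4$, and at most $5^{m/4}$ classes if $m\le23$.

Let $\Gamma$ be an orbit of length $m\ge3$. On average, an element of $D$ fixes one point of $\Gamma$ and has $t$ points of $\Gamma$ in $2$-cycles, where $t$ is the number of nontrivial self-paired suborbits. So the geometric mean of the contribution of $\Gamma$ to $g(x)$ is
\[
R:=g_1\,g_2^{t/2}\,u^{m-1-t}.
\]
We claim that $k^*(D^\Gamma)\le R$. For type I this holds because $R=3^{(m-1)/2}$. For the other types, if $m=3$ then $t\le1$ and $R>3$, and if $4\le m\le23$ then $R\ge g_1g_2^{(m-1)/2}\ge5^{m/4}$.

Let $m\ge24$. Put $\eta:=5^{1/3}$, $\rho:=u/\sqrt{g_2}$ and $Y:=g_1(u/\eta)^{m-1}$, so that $R=\eta^{m-1}Y\rho^{-t}$. We may assume that $\rho^t>Y$. A permutation group of any degree $j$ has at most $2\eta^{j-2}$ classes. Applying this to the nontrivial suborbits gives
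\[
k^*(D^\Gamma)\le m\,\eta^{m-1}(2/\eta^2)^t.
\]
Take $v=9$ for type II and $v=4.6$ for type III. Then $\eta^2/2\ge\rho^v$, and $Y^v\ge m$ for all $m\ge24$. Hence
\[
Y\rho^{-t}(\eta^2/2)^t\ge Y\rho^{(v-1)t}>Y^v\ge m,
\]
and the claim follows.

Let $D_0$ be the kernel of the action on the union of the orbits of length at least $3$. Then $|D_0|=2^e$, and $D_0$ induces the full group $C_2^e$ on some $e$ orbits of length $2$. All weights are at least $1$, and $(g_1^2+g_2)/2\ge2$. So on each coset of $D_0$ the orbits of length at most $2$ contribute at least $2^e$ on average. By the claim and the inequality of arithmetic and geometric means, the average of $g$ is at least $|D_0|\prod_\Gamma k^*(D^\Gamma)\ge k^*(D)$.
\end{proof}

\section{Projective characters of simple groups}\label{s-simple}

Let $S$ be a nonabelian simple group with Schur cover $\hat S$, and let $\alpha\in\Irr(\bZ(\hat S))$. Put
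\[
\Delta:=\Irr(\hat S|\alpha),\qquad k_\alpha:=|\Delta|,\qquad T_\alpha:=\sum_{\tau\in\Delta}\tau(1),\qquad s:=|S|^{1/2}.
\]
Let $O$ and $O_\tau$ be the stabilizers in $\Out(S)$ of $\alpha$ and of $\tau\in\Delta$, and set $o(\tau):=|O_\tau|$ and $\kappa:=k^*(O)$. We call the pair $(S,\alpha)$ \emph{large} if
\[
\bigl(\kappa\max\{k_\alpha,3\}\bigr)^2\le T_\alpha.
\]

For the other pairs we need a finer condition. Choose a set $\cU\subseteq\Delta$ of characters of $S$ that extend to $\Aut(S)$, with $\cU=\varnothing$ if $\alpha\ne1$. Put $r(\tau,\tau'):=1$ if $\tau=\tau'$ or $\tau,\tau'\in\cU$. Otherwise put $r(\tau,\tau'):=|B|/o(\tau)$, where $B$ is a largest cyclic subgroup of $O_\tau\cap O_{\tau'}$. Let
\[
T^\tau:=\sum_{\tau'\in\Delta}r(\tau,\tau')\,\tau'(1).
\]
If $t_\tau$ denotes the degree sum of $\cU$ when $\tau\in\cU$, and $\tau(1)$ otherwise, then
\begin{equation}\label{crude}
T^\tau\ge t_\tau+(T_\alpha-t_\tau)/o(\tau)\ge T_\alpha/o(\tau).
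\end{equation}
Let $a_\ell(\tau)$ be the mean of the $\ell$th powers of the degrees in $\cU$ if $\tau\in\cU$, and $\tau(1)^\ell$ otherwise. Let $e_\ell:=1/2$ if $S\cong\PSL_2(q)$ for some $q$, and $e_\ell:=\ell/2$ otherwise. Finally choose $h\le\infty$, and call $\tau$ \emph{high} if $\tau\notin\cU$ and $\tau(1)\ge h$. Set
\[
\nu_\ell(\tau):=\frac{s^\ell\,o(\tau)^{e_\ell}}{a_\ell(\tau)\,(T^\tau)^\ell},\qquad
\beta_\ell:=|O|^{e_\ell}\Bigl(\frac{s}{h^2}\Bigr)^{\ell},\qquad
\Sigma_\ell:=\beta_\ell+\sum_{\tau\text{ not high}}\nu_\ell(\tau).
\]
We call $(S,\alpha)$ \emph{balanced} if $\Sigma_1\le1$ and $\Sigma_2\le1/9$ for some choice of $\cU$ and $h$. For $\ell\ge2$ we have $\nu_\ell\le\nu_2^{\ell/2}$ and $\beta_\ell\le\beta_2^{\ell/2}$. Thus $\Sigma_2\le1/9$ implies that $\Sigma_\ell\le3^{-\ell}$ for all $\ell\ge2$.

\begin{proposition}\label{simple}
If $S\ncong\Al_5$ and $(S,\alpha)\ne(\Al_6,1)$, then $(S,\alpha)$ is large or balanced. For $(\Al_6,1)$ we have $\Sigma_2\le1/9$ when $h=\infty$ and $\cU$ consists of the characters of degrees $1$ and $9$.
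\end{proposition}

\begin{proof}
Data on individual groups are those of \cite{Atl} or of the generic character tables. We write $q=p^f$.

\smallskip
(i) There are two general tests for largeness. As $T_\alpha\ge s$ and $k_\alpha\le k(S)$, it suffices that $(\kappa k(S))^4\le|S|$. Next, suppose that $\hat S$ is a simply connected group of Lie type in characteristic $p$, and let $T_0$ be a maximal torus of least order. Then $b(\hat S)\le|\hat S:T_0|_{p'}$ by \cite[Theorem~2.1]{Sei}. Since $T_\alpha\ge|S|/b(\hat S)$, it suffices that
\[
(\kappa k(S))^2\le|S|_p\,|T_0|/|\bZ(\hat S)|.
\]
Here $|T_0|\ge(q-1)^r$ in rank $r$, apart from the Suzuki and Ree groups. For $\Sz(q)$, $\PSU_4(4)$ and $\PSU_5(2)$ we use the exact values $q-\sqrt{2q}+1$, $45$ and $9$.

We insert the following class numbers. By \cite{FG}, we have $k(S)\le15.2q^r$ in rank $r$, $k(\PSL_n(q))\le2.5q^{n-1}$ and $k(\PSU_n(q))\le8.26q^{n-1}$. For exceptional types we use the polynomial bounds tabulated there. By \cite{Mac},
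\[
k(\PSL_4^\epsilon(q))\le(q^3+q^2+7q+23)/\gcd(4,q-\epsilon).
\]
Also $k(\PSp_4(q))$ equals $(q^2+6q+13)/2$ for odd $q$ and $q^2+2q+3$ for even $q$. For
\begin{gather*}
\PSL_5(2),\ \PSU_4(4),\ \PSU_5(2),\ \PSU_5(3),\ \PSU_5(4),\ \PSU_6(2),\\
\PSp_6(2),\ \PSp_6(3),\ \Omega_7(3),\ \PO_8^-(2),\ \PO_8^+(3),\ \PO_8^-(3)
\end{gather*}
we use the exact values $27,94,47,150,83,46,30,74,58,39,114,112$. We also use exact values for $\Al_{11}$, $\Al_{12}$, ${}^2F_4(2)'$ and the sporadic groups, and $k(\Al_n)\le k(\Sy_n)$ for $n\ge13$.

With these bounds one of the two tests succeeds, unless $S$ is $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$, or one of
\begin{gather*}
\Al_7,\ \Al_8,\ \Al_9,\ \Al_{10},\ M_{11},\ M_{12},\ J_2,\ \PSL_4(3),\ \PSL_4(4),\ \PSU_4(2),\\
\PSU_4(3),\ \PSp_4(4),\ \PSp_4(8),\ \PO_8^+(2),\ G_2(3),\ \Sz(8),\ \Sz(32).
\end{gather*}
Table~\ref{t-large} shows that further pairs are large. There $n.S$ stands for the pairs $(S,\alpha)$ with $\alpha$ of order $n$. Each lower bound for $T_\alpha$ comes from the list of degrees, from $T_\alpha\ge s$, from $T_\alpha\ge|S|/b(S)$, or from the number of solutions of $x^2=1$ in $S$. The last two are used only when $\alpha=1$.

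\begin{table}[ht]
\caption{Upper bounds for $\kappa$ and $k_\alpha$, and lower bounds for $T_\alpha$.}\label{t-large}
\small
$\begin{array}{l|rrr||l|rrr}
&\kappa&k_\alpha&T_\alpha&&\kappa&k_\alpha&T_\alpha\\ \hline
3.\Al_7,\ 6.\Al_7&1&7&50&\PSL_4(4)&4&84&138240\\
2.\Al_8&2&9&392&4.\PSU_4(3)&4&16&5992\\
\Al_9&2&18&1324&n.\PSU_4(3),\ 3\mid n&2&20&1807\\
2.\Al_9&2&12&1240&\PSp_4(8)&6&83&266176\\
\Al_{10}&2&24&5356&\PO_8^+(2)&3&53&28672\\
2.\Al_{10}&2&15&1346&2.\PO_8^+(2)&2&53&13197\\
M_{11}&1&10&166&G_2(3)&2&23&7372\\
M_{12}&2&15&924&3.G_2(3)&2&11&2060\\
2.M_{12}&2&11&812&2.\Sz(8)&1&11&170\\
J_2,\ 2.J_2&2&21&2304&\Sz(32)&5&35&32024\\
2.\PSL_4(3)&4&22&10296&&&&
\end{array}$
\end{table}

\smallskip
(ii) Let $S=\PSL_2(q)$ with $q\ge13$ and $q\ne16$, and put $d=\gcd(2,q-1)$. Take $h=q-1$ and, if $\alpha=1$, let $\cU$ consist of the principal and Steinberg characters. Here and below we use that unipotent characters extend to their stabilizers in $\Aut(S)$ \cite[Theorem~2.4]{Mal}.

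We have $T_\alpha\ge q^2/d$. Outside $\cU$, at most two characters are not high, and these have degree $(q\pm1)/2$ and $o(\tau)\le f$. Suppose that $t:=f/q\le1/17$. Then $\beta_1\le1.13\,t^{1/2}$, and \eqref{crude} gives $\nu_1\le8t^{3/2}$ on $\cU$ and $\nu_1\le3.1\,t^{3/2}$ on the other two characters. As $\nu_2\le\nu_1^2$ and $\beta_2\le\beta_1^2$, we get $\Sigma_1<0.6$ and $\Sigma_2<0.106$. The remaining values are $q=13,25,27,32,64$. For these, substitution in the first inequality of \eqref{crude} gives $\Sigma_1<0.96$ and $\Sigma_2<0.1$.

\smallskip
(iii) Let $S=\PSL_3^\epsilon(q)$ and $d=\gcd(3,q-\epsilon)$. Assume that $q\ge11$, or that $q\ge5$ and $d=1$. Take $h=(q-1)(q^2-q+1)/d$ and, if $\alpha=1$, let $\cU$ consist of the three unipotent characters. By \cite{SF}, the other characters that are not high have degree $q^2+\epsilon q+1$, and there are at most $(q+1)/d$ of them. As in (i), $T_\alpha\ge q^3(q-1)^2/d$. Hence
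\[
\beta_1\le\frac{(2f)^{1/2}d^2q^2}{(q-1)^4}<0.16,\qquad
\nu_1(\tau)\le\nu:=\frac{(2f)^{3/2}d^2}{(q-1)^3}<0.061
\]
whenever $\tau$ is not high. Also $(3+(q+1)/d)\nu<0.53$. Therefore $\Sigma_1<0.7$ and $\Sigma_2<0.06$.

\smallskip
(iv) Three pairs require the definition of $T^\tau$ in place of \eqref{crude}.

For $\Al_6$ the degrees are $1,9,10,5,5,8,8$. The first three characters are invariant and have $T^\tau=28$. The others have $o(\tau)=2$, and $T^\tau$ is $38$ for degree $5$ and $41$ for degree $8$. This gives $\Sigma_2<0.092$.

For $2.\Al_6$ the degrees are $4,4,8,8,10,10$, all with $o(\tau)=2$, and the last four characters have the same stabilizer. So $T^\tau=26$ for degree $4$ and $T^\tau=40$ otherwise. With $h=\infty$ we find $\Sigma_1<0.82$ and $\Sigma_2<0.1105$.

For $2.\PSU_4(3)$ we have $T_\alpha=5936$ and $|O|=8$. Every $o(\tau)$ is even, so $T^\tau\ge T_\alpha/4$. The degrees below $h=210$ are $20$, $56$ (twice), $70$ (five times) and $120$. Thus $\Sigma_1<0.69$ and $\Sigma_2<0.064$.

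\smallskip
(v) All remaining pairs appear in Table~\ref{t-bal}. The column ``others'' lists the degrees of the characters outside $\cU$ that are not high. An entry $a_o^m$ stands for $m$ characters of degree $a$ with $o(\tau)\le o$. When there is no subscript we use $o(\tau)\le\omega$, where $\omega\ge|O|$ is given in the second column. Each member of $\cU$ is invariant in $\Aut(S)$, and it extends because it is unipotent or because $\Out(S)$ is cyclic. The last two columns are upper bounds obtained from the first inequality of \eqref{crude}. They show that these pairs are balanced.
\end{proof}

\begin{table}[p]
\caption{The remaining balanced pairs.}\label{t-bal}
\scriptsize
$\begin{array}{l|r|r|l|l|r|l|l}
&\omega&T_\alpha&\cU&\text{others}&h&\Sigma_1&\Sigma_2\\ \hline
\PSL_2(7)&2&28&1,6,7,8&3_1^2&\infty&.85&.089\\
2.\PSL_2(7)&2&28&&4_1^2,6^2,8&\infty&.72&.085\\
\PSL_2(8)&3&64&1,7,8&7_1^3,9_1^3&\infty&.96&.080\\
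3.\Al_6&2&36&&3_1^2,6,9,15&\infty&.77&.110\\
6.\Al_6&2&36&&6^2,12^2&\infty&.62&.077\\
\PSL_2(11)&2&66&1,10^2,11,12^2&5_1^2&\infty&.54&.037\\
2.\PSL_2(11)&2&66&&6_1^2,10^3,12^2&\infty&.58&.048\\
\PSL_2(16)&4&256&1,16,17&15_1^8,17_2^6&\infty&.75&.060\\
\PSL_3(3)&2&234&1,12,27&13,16^4&26&.61&.051\\
\PSL_3(4)&12&406&1,20,64&35_4^3,45_6^2,63_6^2&\infty&.90&.100\\
2.\PSL_3(4)&4&336&&10_2^2,28^2,36&64&.57&.056\\
3.\PSL_3(4)&6&366&&15_2^3,21&45&.60&.089\\
4_1.\PSL_3(4)&2&296&&8^2&56&.40&.059\\
4_2.\PSL_3(4)&2&336&&20&28&.32&.069\\
6.\PSL_3(4)&2&336&&6&36&.36&.063\\
12_1.\PSL_3(4)&2&264&&24^2&48&.21&.015\\
12_2.\PSL_3(4)&2&336&&&36&.16&.025\\
\PSL_3(7)&6&5890&1,56,343&57&152&.27&.026\\
3.\PSL_3(7)&3&5778&&57^2&96&.31&.068\\
\PSU_3(3)&2&252&1,6,27&7^3,14,21^3&28&.89&.086\\
\PSU_3(4)&4&1040&1,12,64&13_1^4,39^2&52&.54&.051\\
\PSU_3(5)&6&1106&1,20,125&21,28_2^3&84&.60&.071\\
3.\PSU_3(5)&3&1146&&21^2&48&.42&.083\\
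\PSU_3(8)&18&11210&1,56,512&57_9^2,133_6^3&399&.46&.030\\
3.\PSU_3(8)&9&11322&&57^3&189&.49&.066\\
\Al_7&2&126&1,6,14^2,15,21,35&10_1^2&\infty&.37&.015\\
2.\Al_7&2&112&&4_1^2,14^2&20&.57&.070\\
\Al_8&2&448&1,7,14,20,21,28,35,56,64,70&21_1^2&45&.30&.014\\
\PSU_4(2)&2&596&1,6,15^2,20,24,30,60,64,81&5_1^2,10_1^2&30&.58&.074\\
2.\PSU_4(2)&2&504&&4_1^2,20^5&36&.56&.054\\
\PSL_4(3)&4&10764&1,39,90,351,729&26^2,52,65^2&234&.35&.021\\
\PSU_4(3)&8&6356&1,21,90,189,729&35^2,140&210&.59&.079\\
\PSp_4(4)&4&4336&1,18,50,153,256&34^2,51^4&85&.60&.087\\
\Sz(8)&3&484&1,14^2,64,91&&35&.39&.063
\end{array}$
\end{table}

For each isomorphism class of pairs that are not large, we fix $\cU$ and $h$ as in the proposition. For $S=\Al_5$ we take $h=\infty$, and for $(\Al_5,1)$ we let $\cU$ consist of the characters of degrees $1$, $4$ and $5$. These three characters are given \emph{type} II, and the other irreducible characters of $2.\Al_5$, faithful or not, are given type III. For all other $S$, every character has type I.

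\section{Characters fixed by an automorphism}\label{s-fixed}

Throughout this section $Z\le\bZ(G)$, and $\lambda\in\Irr(Z)$ is faithful. Let $Z\le N\le K$ be normal subgroups of $G$ such that
\[
N/Z=S_1\times\cdots\times S_n,
\]
where the groups $S_i=L_i/Z$ are nonabelian simple. Then $L_i=L_i'Z$, the group $L_i'$ is a quotient of $\hat S_i$, and $\lambda$ determines a character $\alpha_i$ of $\bZ(\hat S_i)$. We identify $\Irr(L_i|\lambda)$ with $\Delta_i=\Irr(\hat S_i|\alpha_i)$, and $\Irr(N|\lambda)$ with $\prod_i\Delta_i$. We assume that no pair $(S_i,\alpha_i)$ is large, that $K$ normalizes each $L_i$, and that conjugation embeds $K/N$ in $\prod_i\Out(S_i)$.

Fix $x\in G$. If $\varphi\in\Irr(K|\lambda)$ is $x$-invariant, give the index $i$ the type of the constituents of $\varphi_{L_i}$. Let $g(x,\varphi)$ be the resulting weight of $x$ as a permutation of $\{1,\dots,n\}$. Summing over the $x$-invariant members of $\Irr(K|\lambda)$, put
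\[
k_x:=\sum_\varphi g(x,\varphi),\qquad T_x:=\sum_\varphi\varphi(1).
\]

\begin{proposition}\label{fixed}
We have $k_x^2\,|K:Z|^{1/2}\le T_x\,T(K|\lambda)$.
\end{proposition}

We first treat a single cycle $C$ of $x$, of length $\ell$, whose factors have the pair $(S,\alpha)$. Let $N\le K^*\le K$, and let $X=K^*y$, where $y\in Kx$ normalizes $K^*$. Let $A$ be the image of $K^*$ in $\prod_{i\in C}\Out(S_i)$. Call a tuple $\sigma\in\prod_{i\in C}\Delta_i$ \emph{admissible} if some element of $X$ fixes it. The entries of such a tuple correspond to one another under isomorphisms, so they have the same degree, type, $o(\tau)$ and $T^\tau$. We partition the admissible tuples into \emph{cells}:
\begin{enumerate}
\item[(a)] the tuples $(\tau,\dots,\tau)$ with $\tau\in\cU$ form one cell;
\item[(b)] if $S\cong\Al_5$, $\alpha\ne1$ and $A=1$, then all admissible tuples form one cell;
\item[(c)] every other admissible tuple is a cell by itself.
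\end{enumerate}
Let $\delta(\sigma)$ be the average degree in the cell of $\sigma$. If $\tau$ is an entry of $\sigma$, put $c(\sigma):=o(\tau)^{e_\ell}$, except that $c(\sigma):=1$ when $S\cong\Al_5$ and $A=1$. With $g_\ell$ taken from the type of $\tau$, set
\[
F(\sigma):=\frac{g_\ell^2\,s^\ell\,c(\sigma)}{\delta(\sigma)\,|\sigma^A|^{3/2}}.
\]

\begin{lemma}\label{cycle}
Let $W$ be a positive function on $\prod_{i\in C}\Delta_i$, constant if $A=1$. Assume that $W(\sigma')\ge r(\tau,\tau')W(\sigma)$ whenever $\sigma'$ arises from $\sigma$ by changing one entry from $\tau$ to $\tau'$. Then
\[
\sum_{\sigma\ \mathrm{admissible}}F(\sigma)W(\sigma)\le\sum_{\sigma}\sigma(1)W(\sigma).
\]
\end{lemma}

\begin{proof}
Denote the two sides by $\mathcal L$ and $\mathcal R$. An admissible $\sigma$ is fixed by the proportion $1/|\sigma^A|$ of the elements of $X$, and a tuple fixed by a given element of $X$ is determined by its first entry. Hence, for each $\tau$,
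\begin{equation}\label{first}
\sum|\sigma^A|^{-1}\le1,
\end{equation}
where the sum is over the admissible tuples with first entry $\tau$. For such a tuple, changing the entries one at a time gives $\mathcal R\ge(T^\tau)^\ell\,W(\sigma)$. So these tuples contribute at most $g_\ell^2\nu_\ell(\tau)\mathcal R$ to $\mathcal L$. If $\tau$ is high, then $F(\sigma)\le g_\ell^2\beta_\ell\,\sigma(1)$.

\smallskip
(i) Let $S\ncong\Al_5$. We have shown that $\mathcal L\le g_\ell^2\Sigma_\ell\mathcal R$, and Proposition~\ref{simple} finishes the proof unless $(S,\alpha)=(\Al_6,1)$ and $\ell=1$. In that case $W$ is constant on $\cU$, and $\min W\ge\frac12\max W$. Also $F$ is at most $7.59$ on $\cU$, and at most $5.37$, $3.36$ and $3.80$ on the degrees $5$, $8$ and $10$. Therefore
\[
\mathcal L-\mathcal R\le5.92\max W-15.48\min W<0.
\]

(ii) Let $(S,\alpha)=(\Al_5,1)$, with degrees $1,4,5,3,3$. Here $T^\tau=13$ on $\cU$ and $T^\tau=16$ otherwise. Since $1.75^2s<23.73$, for $\ell\ge3$ we obtain
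\[
\mathcal L/\mathcal R\le9\sqrt2\,(23.73/65)^\ell+2\,(23.73/48)^\ell<1.
\]
If $A=1$, then $\mathcal L/\mathcal R$ is at most $15.7/16$ for $\ell=1$ and at most $193/256$ for $\ell=2$.

Suppose that $A\ne1$. The outer automorphism swaps the two characters of degree $3$, so a tuple of such characters has $|\sigma^A|=|A|\ge2$. Let $a$ be the value of $W$ on $\cU^\ell$, and $b$ its value on the tuples of characters of degree $3$. If $\ell=1$, then $a\le2b$ and
\[
\mathcal L\le11.64a+2.63b\le10a+6b=\mathcal R.
\]
If $\ell=2$, let $b'$ be the least value of $W$ on the other tuples. Then $a\le2b'$ and $b\le b'$, and \eqref{first} gives
\[
\mathcal L\le144.6a+63.8b\le100a+120b'+36b\le\mathcal R.
\]

(iii) Let $S\cong\Al_5$ and $\alpha\ne1$, with degrees $4,6,2,2$. If $A=1$, the admissible tuples correspond either to all four characters or to the first two. In both cases
\[
\mathcal L/\mathcal R\le\frac{16\,g_\ell^2s^\ell}{(2\cdot2^\ell+4^\ell+6^\ell)\,14^\ell}<0.92.
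\]
Suppose that $A\ne1$. The function $W$ has a constant value $a$ on the tuples with entries of degrees $4$ and $6$. It takes its minimum $b$ on every tuple with entries of degree $2$. So $\mathcal R\ge10^\ell(a-b)+14^\ell b$. Put $\varepsilon:=1/2$ if $\ell=1$ and $\varepsilon:=1$ otherwise. By \eqref{first} for $\ell\ge2$, and directly for $\ell=1$, we have $\mathcal L\le P_\ell(a-b)+Q_\ell b$, where
\[
P_\ell:=\sqrt2\,g_\ell^2s^\ell(4^{-\ell}+6^{-\ell}),\qquad
Q_\ell:=P_\ell+\varepsilon\sqrt2\,g_\ell^2s^\ell2^{-\ell}.
\]
For $\ell=1,2,3$ the numbers $P_\ell$ are less than $7$, $52$, $383$, and the numbers $Q_\ell$ are less than $11$, $195.2$, $2743$. Both $P_\ell/10^\ell$ and $Q_\ell/14^\ell$ decrease for $\ell\ge3$. Thus $P_\ell\le10^\ell$ and $Q_\ell\le14^\ell$ for all $\ell$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
(i) For $\theta\in\Irr(N|\lambda)$ put $w(\theta):=T(K_\theta|\theta)$. By Lemma~\ref{basic}(iii),
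\[
T(K|\lambda)=\sum_\theta\theta(1)w(\theta).
\]
Let $\Theta$ be the set of those $\theta$ that are fixed by some $y\in Kx$. For $\theta\in\Theta$ and $\xi\in\Irr(K_\theta|\theta)$, the character $\xi^K$ is $x$-invariant if and only if $\xi$ is $y$-invariant. Let $m(\theta)$, $t(\theta)$ and $z(\theta)$ be the sums of $1$, $e_\xi$ and $1/e_\xi$ over these $\xi$, where $e_\xi:=\xi(1)/\theta(1)$. Then $m(\theta)^2\le t(\theta)z(\theta)$. The Clifford correspondence gives
\[
k_x=\sum_{\theta\in\Theta}\frac{g(\theta)\,m(\theta)}{|K:K_\theta|},\qquad
T_x=\sum_{\theta\in\Theta}\theta(1)\,t(\theta),
\]
where $g(\theta)$ is the weight of $x$ for the types of the entries of $\theta$.

Let $C_1,\dots,C_v$ be the cycles of $x$, put $N_j:=\prod_{i\in C_j}L_i$, and write $\theta=(\sigma_1,\dots,\sigma_v)$ accordingly. Let $K_j$ and $X_j$ be the sets of elements of $K$ and of $Kx$ that fix $\sigma_1,\dots,\sigma_{j-1}$. Applying the definitions above to $(C_j,K_j,X_j)$, we obtain $A_j$, $\delta_j$, $c_j$ and $F_j$. Note that $\theta\in\Theta$ if and only if each $\sigma_j$ in turn is admissible, and that $|K:K_\theta|=\prod_j|\sigma_j^{A_j}|$.

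\smallskip
(ii) We claim that replacing $\sigma_j$ by another member of its cell changes none of $K_{j+1}$, $X_{j+1}$ and $t(\theta)$. In both cases (a) and (b) we have $K_{j+1}=K_j$ and $X_{j+1}=X_j$.

In case (a), $N_j'\cong S^\ell$ is a direct factor of $N$. The character $\sigma_j$ of $S^\ell$ extends to $\Aut(S)\wr\Sy_\ell$ by taking a tensor power, as in the proof of \cite[Theorem~2.2]{HT}. Hence it extends to $\langle K_\theta,y\rangle$. Let $\theta_0$ be obtained from $\theta$ by making $\sigma_j$ principal on $N_j'$. By \cite[Theorem~6.16]{Isa}, multiplication by the extension is a bijection $\Irr(K_\theta|\theta_0)\to\Irr(K_\theta|\theta)$. It commutes with $y$ and preserves $e_\xi$.

Whenever $A_j=1$, and in particular in case (b), $K_\theta$ is the central product of $N_j$ and $\bC_{K_\theta}(N_j)$. Its characters over $\theta$ are the products of $\sigma_j$ with a set of characters of the centralizer that does not depend on $\sigma_j$. This proves the claim. It also shows that $w(\theta)$ is independent of $\sigma_j$ if $A_j=1$.

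Averaging over cells, one cycle at a time, we obtain $T_x=\sum_{\theta\in\Theta}\delta(\theta)t(\theta)$, where $\delta(\theta):=\prod_j\delta_j(\sigma_j)$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{cs}
k_x^2\le T_x\sum_{\theta\in\Theta}\frac{g(\theta)^2\,z(\theta)}{\delta(\theta)\,|K:K_\theta|^2}.
\end{equation}

(iii) Next we show that, for $\theta\in\Theta$,
\begin{equation}\label{zw}
z(\theta)\,|K_\theta:N|^{1/2}\le w(\theta)\prod_jc_j(\sigma_j).
\end{equation}
Let $E$ be the image of $K_\theta$ in the product of those $\Out(S_i)$ for which $S_i$ is some $\PSL_2(q)$. This is an abelian group on which $y$ acts. The group $\Lambda:=\Irr(E)$ acts on $\Irr(K_\theta|\theta)$ by multiplication.

The stabilizer $\Lambda_\xi$ has order at most $e_\xi^2$, since its members are constituents of $\xi\bar\xi$ that are trivial on $N$. If $\xi$ and $\mu\xi$ are both $y$-invariant, then $\mu^y\mu^{-1}\in\Lambda_\xi$. So the proportion of $y$-invariant characters in the $\Lambda$-orbit of $\xi$ is at most $e_\xi^2/|E:\bC_E(y)|$. It follows that
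\[
z(\theta)\le\frac{w(\theta)}{|E:\bC_E(y)|}\le w(\theta)\,\frac{|\bC_E(y)|^{1/2}}{|E|^{1/2}}.
\]
An element of $\bC_E(y)$ is determined by one coordinate from each cycle. That coordinate lies in the relevant $O_\tau$, and it is trivial if $A_j=1$. Also $|K_\theta:N|/|E|$ is at most the product of the numbers $o(\tau)$ over the remaining coordinates. This proves \eqref{zw}.

Combining \eqref{cs} and \eqref{zw}, we have
\begin{equation}\label{prod}
k_x^2\,|K:Z|^{1/2}\le T_x\sum_{\theta\in\Theta}w(\theta)\prod_jF_j(\sigma_j).
\end{equation}

(iv) Suppose that $\theta'$ arises from $\theta\in\Irr(N|\lambda)$ by changing the $i$th entry from $\tau$ to $\tau'$. We claim that $w(\theta')\ge r(\tau,\tau')w(\theta)$. If $\tau,\tau'\in\cU$, then $w(\theta')=w(\theta)$ as in (ii).

Otherwise, let $B\le O_\tau\cap O_{\tau'}$ be cyclic, and let $H$ be its preimage in $K_\theta$. Then $H\le K_{\theta'}$ and $|K_\theta:H|\le o(\tau)/|B|$. Put $C:=\bC_H(L_i)$, so that $H/L_iC$ is cyclic. Invariant characters extend over cyclic quotients, so Lemma~\ref{basic}(iii) gives
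\[
T(H|\theta)=\sum_{\zeta\in\Irr(C|\eta)}\frac{\zeta(1)}{\eta(1)}\,|H_\zeta:L_iC|,
\]
where $\eta$ is the product of the other entries of $\theta$. The same formula holds for $\theta'$. Thus $w(\theta')\ge T(H|\theta)\ge w(\theta)/|K_\theta:H|$ by Lemma~\ref{basic}(i), as claimed.

\smallskip
(v) Fix successively admissible $\sigma_1,\dots,\sigma_{j-1}$. By (ii) and (iv), Lemma~\ref{cycle} applies to
\[
W(\sigma_j):=\sum_{\sigma_{j+1},\dots,\sigma_v}w(\theta)\,\sigma_{j+1}(1)\cdots\sigma_v(1),
\]
where the sum is over all tuples. We apply it for $j=v,v-1,\dots,1$. Each step replaces $F_j(\sigma_j)$ by $\sigma_j(1)$ and removes the condition that $\sigma_j$ be admissible. So the sum in \eqref{prod} is at most $\sum_\theta\theta(1)w(\theta)=T(K|\lambda)$.
\end{proof}

\section{Point stabilizers - Theorem~\ref{primitive}}\label{s-primitive}

Put $c:=24^{1/3}<3$. A solvable permutation group of degree $n$ has order at most $c^{n-1}$ \cite[Theorem~5.8B]{DM}. By the P\'alfy--Wolf theorem \cite[Theorem~3.5]{MaW}, a solvable group with a faithful completely reducible finite module $V\ne0$ has order at most $|V|^{9/4}/c$.

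\begin{lemma}\label{almost}
Let $X$ be an almost simple primitive group of degree $m$ with point stabilizer $M$, and let $R:=\Sol(M)$. Then $c|R|\le m^3$.
\end{lemma}

\begin{proof}
Let $S$ be the socle of $X$. There is nothing to prove if
\begin{equation}\label{easy}
m^4\ge3|X|.
\end{equation}

(i) If $S$ is sporadic or ${}^2F_4(2)'$, then either \eqref{easy} holds or $|R|\le2$, by \cite{Atl}. If $S=\Al_n$ with $n\le8$, $R\ne1$ and \eqref{easy} fails, then $m=15$ and $|R|=8$.

Let $S=\Al_n$ with $n\ge9$. If $M$ is intransitive on the $n$ points, then $|R|\le24$. Otherwise $m\ge\frac12\binom{n}{\lfloor n/2\rfloor}\ge c^{n/3}$ (see \cite[\S5.2]{DM}), while $|R|\le c^{n-1}$.

We may now assume that $S$ is of Lie type over $\mathbb F_q$, $q=p^f$, and is not one of the groups above. We regard $\PSp_4(3)$ as $\PSU_4(2)$. Let $\tilde S$ be the group of inner-diagonal automorphisms, and put $R_0:=R\cap\tilde S$ and $\gamma:=|\Aut(S):\tilde S|$. Then $|R|\le\gamma|R_0|$.

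\smallskip
(ii) Suppose that $M\cap S$ is parabolic, and let $Q\rtimes L$ be the corresponding parabolic subgroup of $\tilde S$. Then $|Q|<m$. The image of $R_0$ in $L$ lies in the centralizer $L_0$ of the quasisimple components of $L$. So it suffices to show that $c\gamma|L_0|\le m^2$.

If $L$ has no solvable Lie component, then $L_0$ is an abelian $p'$-group acting faithfully on $Q/\Phi(Q)$. It has a regular orbit there, so $|L_0|<m$. Since $m\ge3\gamma$, we are done.

Otherwise $q\le3$, and the solvable components are of type $A_1(2)$, $A_1(3)$ or ${}^2A_2(2)$. Their inner-diagonal groups have orders $6$, $24$ and $216$. The deleted nodes of the Dynkin diagram form one orbit under its symmetries. Hence there are at most three solvable components, and only one if ${}^2A_2(2)$ occurs. Three occur only in $A_5(q)$ and $D_4(q)$. The central torus of $L$ has order at most $q^2-1$, or $q^3-1$ in type ${}^3D_4$, and it is trivial in untwisted groups over $\mathbb F_2$.

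It follows that $c\gamma|L_0|<62^2$ if $q=2$. If $q=3$, then $c\gamma|L_0|<164^2$ unless there are three solvable components, and in that case $c\gamma|L_0|<3^{18}<m^2$. The parabolic subgroups with a solvable component and index below $62$, respectively $164$, lie in $\PSL_3(2)$, $\PSU_4(2)$, $\PSL_3(3)$, $\PSL_4(3)$ and $\PSU_4(3)$. They all satisfy \eqref{easy}. For $\PSL_3(2)$ and $\PSL_3(3)$, note that $X=S$ in this situation.

\smallskip
(iii) Suppose that $M\cap S$ is not parabolic. The bounds of \cite{LS} on the orders of maximal subgroups give \eqref{easy} for exceptional groups. The lists of maximal subgroups in \cite{BHR} give it for $\PSL_2(q)$, $\PSL_3(q)$ and $\PSU_n(q)$ with $n\le5$.

For the other classical groups, let $V$ be the natural module, of dimension $n$ over a field of order $q_0\in\{q,q^2\}$. The Borel--Tits theorem and the maximality of $M$ imply that $\mathbf O_p(R_0)=1$. So the full preimage of $R_0$ in $\mathrm{GL}(V)$ acts faithfully on the direct sum of its composition factors on $V$. Therefore
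\begin{equation}\label{pw}
c|R|\le\gamma\,|V|^{9/4}/(q_0-1).
\end{equation}
Except for $\PO_8^+(q)$, we have $\gamma\le2f\le\min\{(q-1)(1+1/q)^3,\,q^2-1\}$. The minimal degrees in \cite[Table~4]{GMPS} give the following lower bounds for $m$:
\begin{itemize}
\item $q^{n-1}(1+1/q)$ for $\PSL_n(q)$, and for $\PSp_n(q)$ with $q>2$;
\item $7\cdot2^{n-4}$ for $\PSp_n(2)$, where $\gamma=1$ and $n\ge6$;
\item $q^{2n-3}$ for $\PSU_n(q)$ with $n\ge6$;
\item $q^{n-2}(1+1/q)$ for the orthogonal groups with $n\ge8$.
\end{itemize}
For $\Omega_7(q)$ and $\PO_8^+(q)$ we use instead that, by \cite{BHR}, a non-parabolic $M$ has index at least $q^3(q^3-1)/2$ and $q^3(q^4-1)/\gcd(2,q-1)$, respectively. In the last case $\gamma=6f$. In every case the right side of \eqref{pw} is at most $m^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
Let $M$ be a point stabilizer and $R:=\Sol(M)$. If the group is affine, then $R$ is completely reducible by Clifford's theorem, and $|R|\le m^{9/4}$. Otherwise the socle is $S^t$ with $S$ nonabelian simple, and we apply the O'Nan--Scott theorem.

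In the almost simple and product action cases, the group lies in $X\wr\Sy_t$ and $m=m_0^t$. Here $X$ is the almost simple primitive group of degree $m_0$ induced on one coordinate. The intersection of $R$ with the base group projects into the solvable radical of a point stabilizer of $X$ in each coordinate. By Lemma~\ref{almost}, $|R|\le(m_0^3/c)^tc^{t-1}<m^3$.

In the remaining cases $m\ge|S|^{t/2}$, and $M\cap S^t$ is a possibly trivial product of copies of $S$. Then $R\cap S^t=1$, so $|R|\le(c\,|\Out(S)|)^t\le|S|^{3t/2}\le m^3$.
\end{proof}

\begin{corollary}\label{subgroup}
If $H$ is a subgroup of a finite group $G$, then $\psi(G)\le|G:H|^4\,\psi(H)$.
\end{corollary}

\begin{proof}
The inequality is multiplicative along chains, so we may assume that $H$ is maximal. If $H\Sol(G)=G$, then $\psi(H)=\psi(G)$. Otherwise we may factor out $\Sol(G)$. Then $\Sol(H)$ meets the core of $H$ trivially, and Theorem~\ref{primitive} gives $|\Sol(H)|\le|G:H|^3$. This is the required inequality.
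\end{proof}

\section{The solvable radical - Theorems~\ref{main} and \ref{relative}}\label{s-main}

The next proposition is the essential case of Theorem~\ref{relative}.

\begin{proposition}\label{central}
Let $Z\le\bZ(G)$ with $\Sol(G/Z)=1$, and let $\lambda\in\Irr(Z)$ be faithful. Then $T(G|\lambda)\ge k(G|\lambda)\,|G:Z|^{1/4}$.
\end{proposition}

\begin{proof}
Each simple factor of the socle of $G/Z$ determines a pair $(S,\alpha)$. Let $M/Z$ be the product of the factors whose pairs are large, and let $N/Z$ be the product of the others. Both $M$ and $N$ are normal in $G$. Let $K$ be the subgroup of $\bC_G(M)$ that normalizes every simple factor of $N/Z$. The socle of $G/Z$ has trivial centralizer, so $N$ and $K$ satisfy the hypotheses of Section~\ref{s-fixed}.

Let $\Phi$ be a set of representatives for the $G$-orbits on $\Irr(K|\lambda)$. We use two lower bounds for $T(G|\lambda)$. As $KM$ is a central product over $Z$,
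\begin{equation}\label{T1}
T(G|\lambda)\ge T(K|\lambda)\,T(M|\lambda).
\end{equation}
By Lemma~\ref{basic}(ii), (iii) and the orbit-counting lemma,
\begin{equation}\label{T2}
T(G|\lambda)\ge|G:K|^{1/2}\sum_{\varphi\in\Phi}\varphi(1)=\frac{|G:K|^{1/2}}{|G|}\sum_{x\in G}T_x.
\end{equation}

We now count characters. For $\varphi\in\Phi$, let $D_\varphi$ be the permutation group induced by $G_\varphi$ on the simple factors of $N/Z$. Let $\mu\in\Irr(M|\lambda)$ and $Y:=G_\varphi\cap G_\mu$. Let $P_\mu$ be the permutation group induced by $Y$ on the simple factors of $M/Z$. Then $Y/KM$ has a normal series with three factors: a subgroup of $D_\varphi$, a subgroup of the product of the groups $O$ of the large pairs, and $P_\mu$. Hence
\[
k(Y|\varphi\mu)\le k(Y/KM)\le k^*(D_\varphi)\,k(P_\mu)\prod\kappa,
\]
where products of this kind run over the simple factors of $M/Z$.

Apply Lemma~\ref{weights} to $P_\mu$ with weights of type I, and sum over the $G_\varphi$-orbits of characters $\mu$. By the orbit-counting lemma, $\sum_\mu k(P_\mu)$ is at most the average, over $x\in G_\varphi$, of $g(x)$ times the number of $x$-invariant $\mu$. A cycle of length $\ell$ contributes a factor at most $g_\ell k_\alpha\le\max\{k_\alpha,3\}^\ell$ to this product. The definition of a large pair therefore gives
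\[
k(G_\varphi|\varphi)\le k^*(D_\varphi)\prod\kappa\max\{k_\alpha,3\}\le k^*(D_\varphi)\,T(M|\lambda)^{1/2}.
\]
Next apply Lemma~\ref{weights} to $D_\varphi$, with the types determined by $\varphi$. Summing over $\Phi$, we obtain
\[
k(G|\lambda)\le\frac{T(M|\lambda)^{1/2}}{|G|}\sum_{x\in G}k_x.
\]
By the Cauchy--Schwarz inequality, Proposition~\ref{fixed}, \eqref{T1} and \eqref{T2},
\begin{align*}
k(G|\lambda)^2&\le\frac{T(M|\lambda)}{|G|}\sum_{x\in G}k_x^2
\le\frac{T(M|\lambda)\,T(K|\lambda)}{|K:Z|^{1/2}}\cdot\frac1{|G|}\sum_{x\in G}T_x\\
&\le\frac{T(G|\lambda)^2}{|K:Z|^{1/2}\,|G:K|^{1/2}}=\frac{T(G|\lambda)^2}{|G:Z|^{1/2}}.\qedhere
\end{align*}
\end{proof}

We can now prove Theorem~\ref{relative}. Theorem~\ref{main} is its special case $N=1$.

\begin{theorem}
Let $N\unlhd G$ and $\theta\in\Irr(N)$. Then $\acd(G|\theta)\ge\theta(1)\,\psi(G/N)^{1/4}$.
\end{theorem}

\begin{proof}
We use induction on $|G:N|$. If $I:=G_\theta<G$, then the Clifford correspondence and Corollary~\ref{subgroup} give
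\[
\acd(G|\theta)=|G:I|\,\acd(I|\theta)\ge\theta(1)\,|G:I|\,\psi(I/N)^{1/4}\ge\theta(1)\,\psi(G/N)^{1/4}.
\]
So assume that $\theta$ is $G$-invariant, and let $L/N:=\Sol(G/N)$. The set $\Irr(G|\theta)$ is a disjoint union of sets $\Irr(G|\varphi)$ with $\varphi\in\Irr(L|\theta)$. Here $\varphi(1)\ge\theta(1)$ and $\psi(G/L)=\psi(G/N)$, so we are done by induction if $L>N$.

Finally, suppose that $L=N$. By \cite[Theorem~11.28]{Isa}, we may replace $(G,N,\theta)$ by an isomorphic character triple in which $N$ is central and $\theta$ is faithful. This preserves $G/N$ and the ratios $\chi(1)/\theta(1)$, and Proposition~\ref{central} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fitting}]
Let $R:=\Sol(G)$ and $F:=\bF(G)=\bF(R)$. By Gasch\"utz's theorem, $R/F$ acts faithfully and completely reducibly on $\Irr(F/\Phi(R))$. Moret\'o and Wolf \cite{MoW} proved that a solvable group $H$ acting in this way on a finite module has an orbit of length at least $|H|^{1/3}$. Choose $\lambda$ in such an orbit. Then every $\theta\in\Irr(R|\lambda)$ has degree at least $|R:F|^{1/3}$. As $\Irr(G|\lambda)$ is a disjoint union of sets $\Irr(G|\theta)$ for such $\theta$, Theorem~\ref{relative} yields
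\[
\acd(G|\lambda)\ge|R:F|^{1/3}\,|G:R|^{1/4}\ge|G:F|^{1/4}.\qedhere
\]
\end{proof}

\end{document}
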